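\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Ss}{\mathsf S}
\newcommand{\ep}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\bp}{\mathbf p}
\newcommand{\curl}{\nabla\times}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Complete control of reflection by ultrathin plasmonic metasurfaces}
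\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the reflection laws that can be produced by a thin periodic layer of plasmonic nanoparticles on a perfectly conducting plane. The fields obey the full Maxwell system, the particles are made of one isotropic, non-magnetic Drude metal with small damping $\gamma$, and only the geometry is free. We prescribe the reflection matrix between all propagating orders and polarizations, as a function of the incident direction and of the frequency in finitely many windows, each any fixed number of linewidths wide. If this function is passive, reciprocal and causal, with no spectral line narrower than $\gamma$, then finitely many metal balls per period reproduce it to any given accuracy in a layer of thickness $O(\gamma^{1/3})$. These conditions are also necessary in the thin-layer limit, and the exponent $1/3$ is optimal. At finitely many frequencies and directions, all strictly passive reciprocal matrices are attained exactly. At the critical thickness we find the limiting range of the $s$-polarized reflection coefficient, and hence the sharp minimal thickness of a perfect absorber for this polarization.
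\end{abstract}

\section{Introduction}
A metasurface is a patterned layer, much thinner than the wavelength, that is meant to replace a bulky optical component. Interest in such layers rests on the expectation that their geometry gives full control of the amplitude, phase, polarization and direction of the outgoing waves. Many particular functions have been designed, for example perfect anomalous reflection \cite{EE}, angle-dependent filtering \cite{Kwon} and independent control of several diffraction channels \cite{WDT}. These designs use idealized impedance sheets or numerical optimization. There is also a large literature on what cannot be done, including bounds on bandwidth \cite{Roz}, on absorption by a given material \cite{Gus,KZM} and on the thickness of nonlocal devices \cite{Mil}. We refer to \cite{MM} for a review. These works leave open which responses a thin layer of a given metal can actually produce.

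The mathematical theory of plasmonic metasurfaces has mostly treated a fixed particle shape. An equivalent impedance condition was derived in \cite{ARWYZ} for the scalar problem, and by Ammari, Li and Zou \cite{ALZ} for the Maxwell system. The expansion in \cite{ALZ} requires the thickness to be small compared with the distance from the contrast to a Neumann--Poincar\'e spectrum. In that range the layer remains a small perturbation of the bare mirror, and for non-magnetic particles its leading effect depends on one complex parameter. The authors of \cite{ALZ} point to the fundamental limits of such layers, and to the design of layers resonating at many chosen frequencies, as further questions. Fano resonances of dielectric metasurfaces were later analyzed in \cite{ALLZ}, and a reduced model for broadband acoustic absorption was developed in \cite{AGV}. The realizability theorems closest in spirit to ours concern diffusion functionals \cite{CS} and electromagnetic circuits at a fixed frequency \cite{MS}. They use constituents of extreme contrast and do not relate thickness to loss.

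In this work we let the geometry be arbitrary and characterize all the responses. For a layer of thickness $h$ and a metal with damping $\gamma$, both small in units set by the plasma frequency, we find three regimes:
\begin{align*}
h^3\gg\gamma&:\quad\text{every passive, reciprocal and causal response is attainable,}\\
h^3\sim\gamma&:\quad\text{an $s$-polarized reflection coefficient fills an explicit disc,}\\
h^3\ll\gamma&:\quad\text{$s$-polarized waves see the bare mirror.}
\end{align*}
Causality is understood here to include the natural linewidth of the metal; see Definition \ref{def:adm}. The first statement holds for any number of diffraction orders, at several frequencies simultaneously, and uniformly over a continuum of incident directions. To our knowledge, it is the first proof that ultrathin layers of a single non-magnetic material give full control of reflection.

The construction has three steps. First, hierarchical laminates of the metal yield an isotropic composite with permittivity of order $h^{-2}$ at all design frequencies. This uses a lamination scheme of Schulgasser \cite{Sch}. Second, a layer of this composite has a radiating resonance and a circle of slow guided modes. A weak modulation couples them, as in guided-mode resonance filters \cite{WM} and in the auxiliary-field method \cite{EE}. We prove that the limit is a boundary condition coupled to a first-order system whose coupling matrices can be chosen freely. Third, we show that such systems approximate every passive causal symbol. This step is related to the realization of rational functions by linear pencils \cite{Bes}. The converse estimates use conservation of real and reactive power, as in \cite{Gus}, and the linewidth condition is a form of the quality-factor law of \cite{WS}.

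Section \ref{sec:setup} formulates the problem. Section \ref{sec:tools} develops the volume potential estimates, the necessary conditions and the composites. Section \ref{sec:syn} contains the construction and the main results, Theorems \ref{thm:main} and \ref{thm:exact}. Section \ref{sec:opt} treats the optimal thickness and bandwidth, and Section \ref{sec:end} discusses the scope of the results.

\section{Problem formulation and admissible responses}\label{sec:setup}
We write $x=(x',x_3)$, regard vectors in $\C^2$ as horizontal vectors in $\C^3$, and set $(q_1,q_2)^\perp=(-q_2,q_1)$. Fix any lattice $\Lambda\subset\R^2$, with reciprocal lattice $\Lambda^*$. Its period need not be small. The torus $\T=\R^2/\Lambda$ carries the normalized measure, and $\Omega_h=\T\times(0,h)$. A \emph{metasurface of thickness $h$} is a measurable set $D\subset\Omega_h$ filled with metal.

We choose units in which the speed of light and the plasma frequency equal one. At frequency $k>0$ the permittivity is
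\begin{equation}\label{eq:drude}
\ep_D=1-\frac{1_D}{s},\qquad s=k^2+i\gamma k,\qquad \gamma>0,
\end{equation}
and the permeability is one everywhere. For a Bloch vector $\alpha\in\R^2/\Lambda^*$, the electric field is $\alpha$-quasi-periodic and satisfies
\begin{equation}\label{eq:max}
\curl\curl E-k^2\ep_DE=0\quad\text{for }x_3>0,\qquad \be_3\times E=0\quad\text{for }x_3=0.
\end{equation}
We call $(k,\alpha)$ \emph{regular} if $|q|\ne k$ for all $q\in\alpha+\Lambda^*$. For such a pair let $\beta_q=\sqrt{k^2-|q|^2}$ be positive or positive imaginary. Above the layer, the horizontal part of the field is
\[
E'=\sum_{q\in\alpha+\Lambda^*}\big(a_qe^{-i\beta_qx_3}+b_qe^{i\beta_qx_3}\big)e^{iq\cdot x'},\qquad a_q=0\ \text{ for }|q|>k.
\]
The admittance matrix
\[
Y(q)=\beta_qI+\beta_q^{-1}q\otimes q
\]
has the eigenvalue $\beta_q$ on vectors orthogonal to $q$ ($s$-polarization), and $k^2/\beta_q$ on vectors parallel to $q$ ($p$-polarization). Let $\Pp(k,\alpha)=\bigoplus_{|q|<k}\C^2$ be the space of propagating amplitudes. The \emph{reflection matrix} $S_D(k,\alpha)$ acts on this space by
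\[
S_D:\ \ba=(Y(q)^{1/2}a_q)_{|q|<k}\longmapsto \mathbf b=(Y(q)^{1/2}b_q)_{|q|<k}.
\]
With this normalization $|\ba|^2$ and $|\mathbf b|^2$ are the incoming and outgoing powers. The bare mirror has $S=-I$.

We now fix the design data: distinct frequencies $k_1,\dots,k_L\in(0,1)$, a number $N\ge0$, and nonempty compact sets $\A_l=-\A_l\subset\R^2/\Lambda^*$. We assume that each pair $(k_l,\alpha)$ with $\alpha\in\A_l$ is regular and has a propagating order. The propagating orders then vary continuously on $\A_l$, and they do not change when $k_l$ is slightly perturbed. For small $\gamma$, the \emph{response} of $D$ is the family
\begin{equation}\label{eq:resp}
\Ss_D=\big(S_D(k_l+\gamma\nu,\alpha)\big),\qquad 1\le l\le L,\quad -N\le\nu\le N,\quad\alpha\in\A_l.
\end{equation}
We write $\|\cdot\|_\infty$ for the supremum of the matrix norm over these parameters.

\begin{definition}\label{def:adm}
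A family $\Ss=(S_l(\nu,\alpha))$ of matrices on $\Pp(k_l,\alpha)$ is admissible if it is defined and continuous for $\im\nu>-1/2$ and $\alpha\in\A_l$, and if on this set it is
\begin{enumerate}
\item[(i)] passive: $\|S_l(\nu,\alpha)\|\le1$;
\item[(ii)] reciprocal: its $2\times2$ blocks satisfy $S_l(\nu,\alpha)_{q,p}=\big(S_l(\nu,-\alpha)_{-p,-q}\big)^T$;
\item[(iii)] causal: it is holomorphic in $\nu$.
\end{enumerate}
\end{definition}

There is no relation between different values of $l$, and only continuity is required in $\alpha$. In particular, every continuous family of reciprocal contractions that is independent of $\nu$ is admissible.

Inner products are linear in the first argument, the dot product is bilinear, and $\C_+$ is the open upper half-plane. For an operator $A$ we put $\im A=(A-A^*)/2i$. We often use that a bounded operator with $\im A\ge c>0$, or $\im A\le-c$, has an inverse of norm at most $1/c$.

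\section{Volume potentials and composite layers}\label{sec:tools}
\subsection{The quasi-periodic Green's operator}
Let $P\in L^2(\Omega_h)^3$ be quasi-periodic. Extend it by zero for $x_3>h$, and then to $x_3<0$ so that $P'$ is odd and $P_3$ is even. Denote the extension by $\tilde P=\sum_q\tilde P_q(x_3)e^{iq\cdot x'}$, and define
\[
GP=(k^2+\nabla\nabla\cdot)\sum_qe^{iq\cdot x'}\,(g_{\beta_q}*\tilde P_q)(x_3),\qquad g_\beta(t)=\frac{i}{2\beta}e^{i\beta|t|}.
\]
This is the outgoing solution of $\curl\curl E-k^2E=k^2P$ with the boundary condition in \eqref{eq:max}. We also set $\N P=-\nabla\nabla\cdot(1-\Delta)^{-1}\tilde P$, and regard $G$ and $\N$ as operators on $L^2(\Omega_h)^3$. The operator $\N$ is independent of $k$, satisfies $0\le\N\le1$, and annihilates $P$ whenever $\nabla\cdot\tilde P=0$. Finally, the total field in front of the bare mirror is
\[
\Phi\ba=\sum_{|q|<k}\Big(-2i\sin(\beta_qx_3)\,a_q+\frac{2\cos(\beta_qx_3)}{\beta_q}(q\cdot a_q)\be_3\Big)e^{iq\cdot x'}.
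\]

\begin{lemma}\label{lem:G}
For $h\le1$ we have
\[
\|G+\N\|+\|\partial_kG\|\le Ch,\qquad \|\partial_k\Phi\|\le Ch^{1/2}.
\]
The estimates are uniform on compact sets of regular pairs. They persist in a complex neighborhood in $k$, with the $\beta_q$ continued analytically.
\end{lemma}
\begin{proof}
On the mode $q$, the operator $G+\N$ is convolution of $\tilde P_q$ with
\[
k^2g_{\beta_q}I+\nabla\otimes\nabla\big(g_{\beta_q}-g_{i\sqrt{1+|q|^2}}\big),\qquad\nabla=(iq,\partial_3).
\]
The Dirac masses produced by $\partial_3^2$ cancel, so this kernel is bounded on $[-2,2]$. For large $|q|$ its Fourier transform, with $p=(q,p_3)$, is
\[
\frac{k^2}{|p|^2-k^2}I-\frac{(1+k^2)\,p\otimes p}{(|p|^2-k^2)(|p|^2+1)}=O(|p|^{-2}).
\]
The bound on the kernel is therefore uniform in $q$. A bounded kernel on an interval of length $h$ gives an operator of norm $O(h)$. The estimate of $\partial_kG$ follows from Cauchy's formula, and that of $\partial_k\Phi$ is immediate.
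\end{proof}

For real $k$, the evanescent modes contribute a self-adjoint part to $G$. Evaluating the propagating modes gives
\begin{equation}\label{eq:ImG}
\im G=\frac{k^2}{4}\Phi\Phi^*,\qquad\text{and the outgoing amplitude of $GP$ is }\ \mathbf b=\frac{k^2}{2i}\Phi^*P.
\end{equation}
Problem \eqref{eq:max} is equivalent to $E=\Phi\ba+GP$ with $P=(\ep_D-1)E$. Put $G_D=1_DG1_D$ and $\Phi_D=1_D\Phi$. Since $\im(s+G_D)\ge\gamma k$, there is a unique solution, and
\begin{equation}\label{eq:S}
(s+G_D)P=-\Phi_D\ba,\qquad S_D=-I+\frac{ik^2}{2}\Phi_D^*(s+G_D)^{-1}\Phi_D.
\end{equation}
Pairing the first equation with $P$ and using \eqref{eq:ImG}, we obtain
\begin{equation}\label{eq:energy}
|\ba|^2-|S_D\ba|^2=k^2\im s\,\|P\|^2=k^2\int_{\Omega_h}(\im\ep_D)E\cdot\bar E.
\end{equation}
Thus $S_D$ is a contraction. The same computation applies to the adjoint equation, so
\begin{equation}\label{eq:half}
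\|(s+G_D)^{-1}\Phi_D\|+\|\Phi_D^*(s+G_D)^{-1}\|\le C(\im s)^{-1/2}.
\end{equation}
The transpose of $G$ at $\alpha$ is $G$ at $-\alpha$. Complex conjugation sends the columns of $\Phi$ of order $q$ to minus those of order $-q$. Hence $S_D$ is reciprocal.

All of this holds for an arbitrary $s\in\C_+$, unrelated to $k$. Formulas \eqref{eq:S} and \eqref{eq:energy} also extend to a bounded symmetric tensor $\ep(x)$ with $\im\ep\ge c>0$ in $\Omega_h$, with $s$ replaced by $(1-\ep)^{-1}$. We denote the resulting matrix by $S_\ep$. It depends continuously on $\ep\in L^\infty$.

We record two further consequences of \eqref{eq:S}, for fixed $h$ and $\gamma$. After conjugation by $e^{i\alpha\cdot x'}$, the operators $G$ and $\Phi$ are norm continuous in $(k,\alpha)$. The functions $S_D$ are therefore \emph{equicontinuous} on compact sets of regular pairs. Moreover, if $1_{D_n}\to1_D$ in $L^1$, then $(s+G_{D_n})^{-1}$ converges strongly, so $S_{D_n}\to S_D$ uniformly on such sets.

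\subsection{Necessity of the admissibility conditions}
\begin{proposition}\label{prop:nec}
For small $h$ and $\gamma$ and every $D\subset\Omega_h$, there is an admissible $\Ss$ with $\|\Ss_D-\Ss\|_\infty\le C(h+\gamma)$. The constant depends only on $\Lambda$ and the design data.
\end{proposition}
\begin{proof}
Define $S_l(\nu,\alpha)$ by \eqref{eq:S}, with $k$ frozen at $k_l$ and $s$ replaced by
\[
s_0=k_l^2+2k_l\gamma(\nu+i/2).
\]
This family is admissible, because $s_0\in\C_+$ for $\im\nu>-1/2$. For real $|\nu|\le N$, let $R_0,\Phi_0$ be the resolvent and the operator $\Phi_D$ in this formula. Let $R_1,\Phi_1$ be those at the true frequency $k_l+\gamma\nu$. Then
\[
\Phi_1^*R_1\Phi_1-\Phi_0^*R_0\Phi_0=\Phi_1^*R_1(\Phi_1-\Phi_0)+\Phi_1^*R_1(R_0^{-1}-R_1^{-1})R_0\Phi_0+(\Phi_1-\Phi_0)^*R_0\Phi_0.
\]
Since $s-s_0=O(\gamma^2)$, Lemma \ref{lem:G} gives $\|R_0^{-1}-R_1^{-1}\|\le C\gamma(\gamma+h)$ and $\|\Phi_1-\Phi_0\|\le C\gamma h^{1/2}$. By \eqref{eq:half}, the right-hand side is $O(\sqrt{\gamma h}+\gamma+h)$. The change in the prefactor $k^2$ contributes $O(\gamma)$.
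\end{proof}

\subsection{Composites of the metal}
Fix $h$ and $\gamma$. After multiplication by a constant phase, the coefficients $\ep_D$ are uniformly coercive. We may thus use the following standard facts on $H$-convergence \cite{Tar}, whose proofs apply without change to complex coefficients.
\begin{enumerate}
\item[(H1)] $H$-convergence is compact, metrizable and local. Convergence almost everywhere implies it.
\item[(H2)] Fine laminates of diagonal tensors, with layers normal to a principal axis, $H$-converge to a diagonal tensor. Its normal entry is the harmonic mean, and its other entries are arithmetic means.
\item[(H3)] Suppose $\ep_n$ $H$-converges to $\ep$, $E_n\rightharpoonup E$ in $L^2$, and $\curl E_n$ and $\nabla\cdot(\ep_nE_n)$ are bounded in $L^2$. Then $\ep_nE_n\rightharpoonup\ep E$.
\end{enumerate}
Fix a countable dense set of frequencies containing the $k_l$. We call $\ep(x,k)$ a \emph{composite} if a single sequence $\ep_{D_n}$ $H$-converges to it at all these frequencies. By (H1) and a diagonal argument, composites can be laminated again, glued along boxes, and passed to almost everywhere limits. In particular, the volume fractions in an iterated laminate may depend continuously on $x$.

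\begin{lemma}\label{lem:hom}
Let $\ep$ be a composite that is continuous in $k$ with values in $L^\infty$ and satisfies $\im\ep\ge c>0$ in $\Omega_h$ at the frequencies considered. On any compact set of regular pairs, $S_\ep$ is a uniform limit of matrices $S_D$, where $D$ is a finite union of disjoint closed balls inside the open period cell.
\end{lemma}
\begin{proof}
Take a sequence $D_n$ defining $\ep$, and fix $\alpha$, $\ba$ and a frequency in the countable set. By \eqref{eq:energy}, a subsequence of the polarizations $P_n$ converges weakly to some $P$. The fields $E_n=\Phi\ba+GP_n$ converge weakly to $E=\Phi\ba+GP$. Their curls are bounded in $L^2$, and $\nabla\cdot(\ep_{D_n}E_n)=0$. By (H3), $P=(\ep-1)E$. Uniqueness for the limit problem and \eqref{eq:ImG} give $S_{D_n}\ba\to S_\ep\ba$. Equicontinuity makes the convergence uniform. Finally, Vitali's covering theorem lets us approximate each $D_n$ in measure by finitely many disjoint balls.
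\end{proof}

\begin{lemma}\label{lem:mat}
There are constants $c_l>0$ and isotropic iterated laminates with permittivity $\sigma(t,s)$, depending continuously on $t\in\R^L$ near $t^0=(k_1^2,\dots,k_L^2)$, such that for each $l$
\begin{equation}\label{eq:pole}
\sigma(t,s)=\frac{c_l}{t_l-s}+O(1)\qquad\text{at }k=k_l+\gamma\nu.
\end{equation}
The remainder is uniform for $t$ near $t^0$, $|\nu|\le N$ and small $\gamma$.
\end{lemma}
\begin{proof}
Suppose that finitely many isotropic phases, in given proportions, have arithmetic mean $a$ and harmonic mean $m$. Following \cite{Sch}, we laminate $\diag(m,a,a)$ and $\diag(a,m,a)$ normally to $\be_3$, in proportions $1/3$ and $2/3$. This gives $\diag(\frac{m+2a}3,\frac{a+2m}3,a)$. We then laminate this tensor normally to $\be_1$, in equal parts, with its copy in which the last two axes are exchanged. The result is isotropic with value $(m+2a)/3$. We call it the \emph{mixture} of the phases.

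The mixture of vacuum and metal in proportions $\tau$ and $1-\tau$ is
\[
\sigma_\tau=1+\frac{1-\tau}{3(\tau-s)}-\frac{2(1-\tau)}{3s}.
\]
Mixing a fraction $w$ of this material with vacuum gives
\[
\tilde\sigma_\tau=\frac23(1-w+w\sigma_\tau)+\frac{\sigma_\tau}{3((1-w)\sigma_\tau+w)}.
\]
At $(\tau,s)=(k_j^2,k_l^2)$ with $j\ne l$, the number $\sigma_\tau$ is real and finite, so $\tilde\sigma_\tau$ tends to $1$ or $2/3$ as $w\to0$. Fix $w$ so small that all these values are finite and positive. Near $(k_l^2,k_l^2)$ we have $\tilde\sigma_\tau=\frac{2w}{9}\frac{1-\tau}{\tau-s}+O(1)$.

Let $\sigma$ be the mixture of $1,\tilde\sigma_{t_1},\dots,\tilde\sigma_{t_L}$ in equal parts. Near $(t^0,k_l^2)$ the sum of their reciprocals has real part at least $1/2$, so their harmonic mean is bounded. Hence $\sigma=c\,\frac{1-t_l}{t_l-s}+O(1)$ with $c>0$. Finally,
\[
\frac{1-t_l}{t_l-s}=\frac{1-k_l^2}{t_l-s}-1+\frac{k_l^2-s}{t_l-s},
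\]
and the last fraction is bounded because $|s-k_l^2|\le C\im s$.
\end{proof}

\section{Synthesis of a prescribed response}\label{sec:syn}
We first analyze a layer whose scalar permittivity is of order $h^{-2}$. We return to the metal in Section \ref{sec:main}. Throughout, $\eta>0$ is a parameter independent of $h$, and $z\in\C_+$ will eventually be $\nu+i/2$.

\subsection{Resonant modes of a uniform layer}
Put $y=x_3/h$ and $\kappa=3\pi/2$. In this subsection and the next, fields in the layer are measured in $L^2(\T\times(0,1))$. For a bounded function $V$ with $\im V\ge c>0$, consider
\begin{equation}\label{eq:layer}
\curl\curl E-k^2\ep E=h^{-1}f,\qquad k^2h^2\ep=\kappa^2+hV\quad\text{in }\Omega_h,
\end{equation}
with $\ep=1$ and $f=0$ above the layer. As in Section \ref{sec:tools}, there is a unique outgoing solution $E=\G^Vf$. By \eqref{eq:ImG}, its outgoing amplitude satisfies $|\mathbf b|^2+\int\im V|E|^2=\im\la E,f\ra$. Thus, uniformly in $h$,
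\begin{equation}\label{eq:apriori}
\|\G^Vf\|\le c^{-1}\|f\|,\qquad|\mathbf b|\le c^{-1/2}\|f\|.
\end{equation}
By \eqref{eq:energy}, the field produced by an incident wave satisfies $\|E\|\le c^{-1/2}|\ba|$.

Let $\mu_1$ be the unique root in $(\pi/2,\pi)$ of $-\mu\cot\mu=\sqrt{\kappa^2-\mu^2}$, and set $Q=\sqrt{\kappa^2-\mu_1^2}$. Define
\[
\phi_0(y)=-\sqrt2\sin\kappa y,\qquad\phi_1(y)=\frac{\sin\mu_1y}{\|\sin\mu_1y\|_{L^2(0,1)}},\qquad v=2Q+\phi_1(1)^2.
\]
Then $\phi_0(1)=\sqrt2$, $\phi_0'(1)=0$ and $\phi_1'(1)=-Q\phi_1(1)$. The overlap $\varkappa=\int_0^1\phi_0\phi_1$ is nonzero, because Green's formula gives $Q^2\varkappa=-\sqrt2\,Q\phi_1(1)$. We put
\[
\mathcal Q=\{0,\ Q,\ \sqrt2\pi,\ \kappa\}.
\]
Since $\frac{\sqrt5}2\pi<Q<\sqrt2\pi$, we have $2Q\notin\mathcal Q$.

\begin{lemma}\label{lem:modes}
Let $h\to0$, $k_h\to k$ and $z_h\to z\in\C_+$. Consider \eqref{eq:layer} at frequency $k_h$, with $V=\eta z_h$ and source $f(y)e^{iq_h\cdot x'}$, where $f\in L^2(0,1)^2$ is horizontal. Write the solution as $u_h(y)e^{iq_h\cdot x'}$. The following limits hold in $L^2(0,1)^3$.
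\begin{enumerate}
\item[(i)] Suppose $q_h\to q$ with $|q|\neq k$, and allow an incident amplitude $a$ if $|q|<k$. Then $u_h\to c\phi_0$ and $b_{q_h}\to\sqrt2c-a$, where $c\in\C^2$ solves
\[
(2iY(q)+\eta z)c=2\sqrt2\,iY(q)a-\int_0^1f\phi_0.
\]
\item[(ii)] If $q_h/|q_h|\to\theta$ and $|q_h|-Q/h\to\tau\in\R$, then
\[
u_h\to\frac{\int_0^1(\theta^\perp\cdot f)\phi_1}{v\tau-\eta z}\,\phi_1\theta^\perp.
\]
\item[(iii)] If $h|q_h|$ has a finite limit outside $\mathcal Q$, then $u_h\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\mu^2=\kappa^2+h\eta z_h-h^2|q_h|^2$ and $\beta=\beta_{q_h}$. In all three cases $\mu^2$ has a nonzero limit. The horizontal components orthogonal and parallel to $q_h$ decouple. Each of them solves
\begin{equation}\label{eq:ode}
-u''-\mu^2u=h\rho f,\qquad u(0)=0,\qquad u'(1)=ih\rho Y\big(u(1)-2ae^{-i\beta h}\big).
\end{equation}
Here $(\rho,Y)=(1,\beta)$ for the $s$-component and $(\rho,Y)=\big(\mu^2/(\kappa^2+h\eta z_h),\,k_h^2/\beta\big)$ for the $p$-component. For the latter, the third Maxwell equation gives the vertical field $ih|q_h|\mu^{-2}u'$. The horizontal curl is then $u'/(h\rho)$, and its continuity at $y=1$ is the last condition in \eqref{eq:ode}.

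By \eqref{eq:apriori}, $u$ is bounded in $L^2$, and hence in $H^2$. Every subsequence has a further subsequence converging in $C^1$. With $Q'=\lim h|q_h|$, the limit solves
\[
-u''=(\kappa^2-Q'^2)u,\qquad u(0)=0,\qquad u'(1)=\begin{cases}-Q'u(1)&\text{for }s,\\0&\text{for }p.\end{cases}
\]
For $s$, nonzero solutions exist only if $Q'=0$ or $Q'=Q$, and they are multiples of $\phi_0$ or $\phi_1$ respectively. For $p$, they exist only if $Q'=0$, when they are multiples of $\phi_0$, or if $Q'=\sqrt2\pi$. This proves (iii), and shows that the $p$-component in (ii) tends to zero. The vertical field tends to zero in every case.

It remains to identify the multiple $c$. In case (i), we multiply \eqref{eq:ode} by $\phi_0$, integrate by parts and divide by $h$. In the limit,
\[
-\sqrt2\,iY(\sqrt2c-2a)-\eta zc=\int f\phi_0.
\]
The limit of $b_{q_h}$ follows from continuity of the horizontal field at $y=1$. In case (ii), we have $ih\beta=-Q-h\tau+o(h)$ and $\mu_1^2-\mu^2=h(2Q\tau-\eta z)+o(h)$. Multiplying by $\phi_1$ gives $(\tau\phi_1(1)^2+2Q\tau-\eta z)c=\int f\phi_1$.
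\end{proof}

\subsection{Equivalent boundary condition for a modulated layer}
By a \emph{network} we mean a finite set $\Xi\subset\Lambda^*$, unit vectors $\theta_1,\dots,\theta_m\in\R^2$, a Hermitian $m\times m$ matrix $H$, and a linear map $T:(\C^2)^\Xi\to\C^m$ of the form
\begin{equation}\label{eq:T}
\big(T(c_\xi)_{\xi\in\Xi}\big)_j=\sum_{\xi\in\Xi}t_{j\xi}\,\theta_j^\perp\cdot c_\xi,\qquad t_{j\xi}\in\C.
\end{equation}
Its \emph{symbol} is
\begin{equation}\label{eq:F}
F(z,q)=T^*\big(H+v\Theta(q)-\eta z\big)^{-1}T,\qquad\Theta(q)=\diag(\theta_j\cdot q).
\end{equation}
It is bounded in $q\in\R^2$ and satisfies $\im F\ge0$.

We identify a quasi-periodic function $c(x')\in\C^2$ with its Fourier coefficients, so that $(\bar c)_q=\overline{c_{-q}}$. We put $J_qc=(c_{q+\xi})_{\xi\in\Xi}$. Any bounded symbol $F$ defines a bounded operator $M[F]$ on $\ell^2(\alpha+\Lambda^*;\C^2)$ by
\begin{equation}\label{eq:M}
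\la M[F]c,d\ra=\sum_{q\in\alpha+\Lambda^*}\la F(z,q)J_qc,J_qd\ra+\sum_{q\in-\alpha+\Lambda^*}\la F(z,q)J_q\bar d,J_q\bar c\ra.
\end{equation}
The equivalent boundary condition, for the horizontal trace $e=a+b$, will be
\begin{equation}\label{eq:bc}
\big(2iY+\eta z+M[F]\big)e=4iYa.
\end{equation}
Here $2iY$ is self-adjoint on the evanescent orders, and the imaginary part of the whole operator is at least $\eta\im z$. So \eqref{eq:bc} has a unique solution in $\ell^2$. We denote by $S^F(z,\alpha)$ its reflection matrix, which maps $Y^{1/2}a$ to the propagating part of $Y^{1/2}(e-a)$.

\textbf{Choice of the modulation.}
We call a network \emph{generic} if the following conditions hold:
\begin{enumerate}
\item[(a)] $\theta_i\cdot\theta_j\neq0$, and $\theta_j\cdot\Lambda^*$ is dense in $\R$, for all $i,j$;
\item[(b)] $Q|\sum_jn_j\theta_j|\notin\mathcal Q$ whenever $n\in\mathbb Z^m$ has at least two nonzero entries and $\sum|n_j|\le3$.
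\end{enumerate}
These conditions hold for almost every choice of directions, since in (b) the function $|\sum n_j\theta_j|^2$ is analytic and nonconstant. For a generic network there are vectors $\xi_j=\xi_j(h)\in\Lambda^*$ with
\begin{equation}\label{eq:carrier}
h\xi_j\to Q\theta_j,\qquad|\xi_j|-Q/h\to H_{jj}/v.
\end{equation}
Indeed, if $\xi$ stays within a bounded distance of $Q\theta_j/h$, then $|\xi|-Q/h=\theta_j\cdot\xi-Q/h+O(h)$. Start with a nearest lattice point. By (a), adding a vector from a fixed finite subset of $\Lambda^*$ brings this quantity within any given tolerance of $H_{jj}/v$. We then let the tolerance tend to zero slowly.

With $w_j(x')=\sum_{\xi\in\Xi}t_{j\xi}e^{-i\xi\cdot x'}$, define
\begin{equation}\label{eq:W}
W_h(x')=\frac2\varkappa\re\sum_jw_j(x')e^{i\xi_j\cdot x'}-\sum_{j\ne n}\frac{H_{jn}}{\theta_j\cdot\theta_n}e^{i(\xi_j-\xi_n)\cdot x'}.
\end{equation}
This function is real, $\Lambda$-periodic, and bounded uniformly in $h$.

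\begin{proposition}\label{prop:eff}
Fix $l$, $\eta$ and a generic network. Suppose that, as $h\to0$, we have $k\to k_l$ and
\[
k^2h^2\ep=\kappa^2+h(W_h+\eta z)+o(h)\quad\text{in }L^\infty(\Omega_h).
\]
Then $S_\ep(k,\alpha)\to S^F(z,\alpha)$. If the hypotheses hold uniformly, the convergence is uniform for $\alpha\in\A_l$, for $z$ in compact subsets of $\C_+$, and for bounded coefficients $t_{j\xi}$.
\end{proposition}
\begin{proof}
By compactness it suffices to consider sequences along which the parameters converge, and to identify the limit. Variations of $z$ and $t_{j\xi}$ can be absorbed in the $o(h)$ term. Let $\alpha_h\to\alpha$.

Let $e$ solve \eqref{eq:bc}, and put $c=e/\sqrt2$. Let $B(x')$ be the $m\times2$ matrix with $(Bc)_j=w_j\,\theta_j^\perp\cdot c$, so that $(Bc)_q=TJ_qc$. Define $\C^m$-valued $L^2$ functions $\psi^\pm$ by
\begin{equation}\label{eq:psi}
(H+v\Theta(q)-\eta z)\psi^+_q=(Bc)_q,\qquad(H^T-v\Theta(q)-\eta z)\psi^-_q=(\bar Bc)_q.
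\end{equation}
The two sums in \eqref{eq:M} represent $B^*\psi^+$ and $B^T\psi^-$. Thus \eqref{eq:bc} reads
\begin{equation}\label{eq:c}
(2iY+\eta z)c=2\sqrt2\,iYa-B^*\psi^+-B^T\psi^-.
\end{equation}
Our approximation of the field in the layer is
\[
\tilde E=e^{i(\alpha_h-\alpha)\cdot x'}\Big(\phi_0(y)c+\phi_1(y)\sum_j\theta_j^\perp\big(\psi_j^+e^{i\xi_j\cdot x'}+\psi_j^-e^{-i\xi_j\cdot x'}\big)\Big).
\]
Let $\G^0=\G^{\eta z}$, and let $E^0$ be the field produced by the incident wave in the uniform layer $V=\eta z$. We claim that
\begin{equation}\label{eq:res}
\|\tilde E-E^0-\G^0W_h\tilde E\|\to0.
\end{equation}

Apart from the factor $e^{i(\alpha_h-\alpha)\cdot x'}$, the product $W_h\tilde E$ is a finite sum of fixed horizontal $L^2$ functions multiplied by carriers $\exp(i\sum n_j\xi_j\cdot x')$. Since $\G^0$ is uniformly bounded, we may apply Lemma \ref{lem:modes} to one Fourier mode of each of these functions at a time. There are three kinds of carriers.

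The coefficient of the zero carrier is $\varkappa^{-1}\phi_1(B^*\psi^++B^T\psi^-)$. By Lemma \ref{lem:modes}(i) and \eqref{eq:c}, this source and the incident wave together produce $\phi_0c$ in the limit.

Next consider the carriers $\xi_j$ and $-\xi_j$. The projections of their coefficients on $\phi_1\theta_j^\perp$ are
\[
(Bc)_j-\sum_{n\ne j}H_{jn}\psi_n^+\qquad\text{and}\qquad(\bar Bc)_j-\sum_{n\ne j}H_{nj}\psi_n^-.
\]
By \eqref{eq:carrier}, $|q\pm\xi_j|-Q/h\to H_{jj}/v\pm\theta_j\cdot q$. Lemma \ref{lem:modes}(ii) and \eqref{eq:psi} show that these sources produce the terms of $\tilde E$ containing $\psi_j^\pm$.

Every other carrier is either $\pm2\xi_j$ or is covered by condition (b). Its contribution tends to zero by Lemma \ref{lem:modes}(iii). This proves \eqref{eq:res}.

Now write $k^2h^2\ep=\kappa^2+hV$ and $U=V-\eta z=W_h+o(1)$. The exact field satisfies $(I-\G^0U)E=E^0$. The inverse $(I-\G^0U)^{-1}=I+\G^VU$ is uniformly bounded by \eqref{eq:apriori}. Hence \eqref{eq:res} gives $\|E-\tilde E\|\to0$.

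By the second bound in \eqref{eq:apriori}, the outgoing amplitudes of $E$ and of $E^0+\G^0W_h\tilde E$ differ by $o(1)$. A nonzero carrier contributes to a propagating order only through a Fourier coefficient, with index tending to infinity, of a fixed $L^2$ function. So only the zero carrier remains, and Lemma \ref{lem:modes}(i) gives $b_q\to e_q-a_q$.
\end{proof}

\subsection{Approximation of passive symbols by networks}
We next show that the symbols \eqref{eq:F} are subject to no further constraint.

\begin{lemma}\label{lem:net}
Fix $\Xi$ and compact sets $K\subset\R^2$ and $Z\subset\C_+$. Let $F_0(z,q)$ be a continuous function on $\C_+\times K$, with values in the operators on $(\C^2)^\Xi$. Assume that it is holomorphic in $z$ and that $\im F_0\ge0$. For every $\delta>0$ there is $\eta_0>0$ such that, for each $\eta\in(0,\eta_0)$, some generic network satisfies $\|F-F_0\|<\delta$ on $Z\times K$.
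\end{lemma}
\begin{proof}
All approximations below are uniform on $Z\times K$.

\emph{Step 1: finitely many poles.} A partition of unity approximates $F_0$ by $\sum_i\pi_i(q)F_0(z,q_i)$, with continuous $\pi_i\ge0$. By the Herglotz representation theorem, each $F_0(\cdot,q_i)$ is a Hermitian constant plus
\[
\int_{\R\cup\{\infty\}}\frac{1+\lambda z}{\lambda-z}\,dm_i(\lambda),
\]
where $m_i$ is a finite nonnegative matrix measure. We approximate $m_i$ weakly by measures with finite support in $\R$, and use $\frac{1+\lambda z}{\lambda-z}=\frac{1+\lambda^2}{\lambda-z}-\lambda$. We may therefore assume that
\[
F_0(z,q)=A(q)+R(q)^*(\Sigma-z)^{-1}R(q),
\]
where $A=A^*$ and $R$ are continuous and $\Sigma$ is a real diagonal matrix.

\emph{Step 2: a linear pencil.} Consider the functions $(\tau+\theta\cdot q)^{-1}$ with $|\theta|=1$ and $\tau>\max_K|q|$. Their real span is dense in $C(K;\R)$. Indeed, expansion in $1/\tau$ shows that its closure contains all powers $(\theta\cdot q)^n$, and these span the polynomials. Moreover, every Hermitian matrix is a real combination of matrices $uu^*$. It follows that
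\[
\begin{pmatrix}A&R^*\\R&0\end{pmatrix}\quad\text{can be approximated by}\quad (X_{ij})=\big(C_i^*\Delta(q)^{-1}C_j\big)_{i,j=1,2}.
\]
Here $C_1,C_2$ are constant matrices, and $\Delta(q)$ is diagonal with entries $\pm(\tau+\theta\cdot q)$ that do not vanish on $K$. Put
\[
\mathcal L(z,q)=\begin{pmatrix}\Delta(q)&C_2\\C_2^*&\Sigma-z\end{pmatrix},\qquad C_0=\begin{pmatrix}C_1\\0\end{pmatrix}.
\]
The Schur complement $\Sigma-z-X_{22}$ has imaginary part $-\im z$. So $\mathcal L$ is invertible, and
\[
C_0^*\mathcal L^{-1}C_0=X_{11}+X_{12}(\Sigma-z-X_{22})^{-1}X_{21}
\]
approximates $F_0$. This remains true after subtracting a sufficiently small positive multiple of $zI$ from $\Delta$. We have then obtained
\[
\mathcal L=A_0+q_1A_1+q_2A_2-zA_3,\qquad A_j=A_j^*,\quad A_3>0.
\]
So far nothing depends on $\eta$.

\emph{Step 3: a network.} For all sufficiently small $\eta$, the matrices
\[
U_{\pm j}=\Big(\frac{A_3}{4\eta}\pm\frac{A_j}{2v}\Big)^{1/2},\qquad j=1,2,
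\]
are positive definite. Stack them into one tall matrix $U$, and assign the direction $\pm\be_j$ to every row of $U_{\pm j}$. As $U$ is injective, there is a Hermitian $H_0$ with $U^*H_0U=A_0$. Then
\[
U^*\big(H_0+v\Theta(q)-\eta z\big)U=\mathcal L(z,q).
\]
Let $\Pi_j$ project each factor of $(\C^2)^\Xi$ onto $\C\be_j$. Define $T$ by its four blocks
\[
T_{+1}=U_{+1}^{-1}C_0\Pi_2,\qquad T_{+2}=U_{+2}^{-1}C_0\Pi_1,\qquad T_{-1}=T_{-2}=0.
\]
It has the form \eqref{eq:T}, and $U^*T=C_0$.

Let $\Pi$ be the orthogonal projection onto the range of $U$, and take $H=H_0+\lambda(I-\Pi)$. Block inversion gives
\[
\big(H+v\Theta(q)-\eta z\big)^{-1}\to U\mathcal L^{-1}U^*\qquad\text{as }\lambda\to\infty.
\]
Hence $F\to C_0^*\mathcal L^{-1}C_0$. Fix a large $\lambda$. A small perturbation of the directions, with $H$ and the $t_{j\xi}$ fixed, makes the network generic and changes $F$ arbitrarily little on $Z\times K$.
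\end{proof}

This lemma controls the symbol only for bounded $q$. Dissipation makes that sufficient.

\begin{lemma}\label{lem:target}
Let $\Ss$ be admissible, fix $l$, and let $\delta_0>0$. For every sufficiently small $\eta$ there is a generic network with
\[
\|S^F(\nu+i/2,\alpha)-S_l(\nu,\alpha)\|<\delta_0\qquad\text{for all }\nu\in[-N,N],\ \alpha\in\A_l.
\]
\end{lemma}
\begin{proof}
After multiplying $S_l$ by a constant slightly less than one, we may assume $\sup\|S_l\|<1$. With $S=S_l(z-i/2,\alpha)$, put
\begin{equation}\label{eq:cayley}
M_*(z,\alpha)=2iY^{1/2}(I-S)(I+S)^{-1}Y^{1/2}
\end{equation}
on the propagating orders, and extend it by zero. This family is reciprocal, holomorphic in $z\in\C_+$, and satisfies $\im M_*\ge0$. The function $e_*=Y^{-1/2}(I+S)Y^{1/2}a$ has only propagating orders and solves $(2iY+M_*)e_*=4iYa$.

Choose a continuous $\varphi\ge0$, supported in a disc $|q|\le R$, with $\sum_{\xi\in\Lambda^*}\varphi(q+\xi)=1$. Set
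\[
\Xi=\{\xi\in\Lambda^*:|\xi|\le R+1\},\qquad K=\{q:|q|\le R+2,\ q+\Lambda^*\in\A_l\},
\]
and, whenever $q+\Lambda^*\in\A_l$,
\[
F_*(z,q)=\tfrac12\varphi(q)\,J_q\,M_*(z,q+\Lambda^*)\,J_q^*.
\]
If $\varphi(q)\ne0$, then $J_q^*J_q$ is the identity on the propagating orders. So the first sum in \eqref{eq:M}, evaluated for $F_*$, equals $\frac12\la M_*c,d\ra$. By reciprocity the second sum has the same value. Thus $M[F_*]=M_*$.

We apply Lemma \ref{lem:net} to $F_*+i\delta I$, with accuracy $\delta/2$ and $Z=[-N,N]+i/2$. For every small $\eta$ it gives a generic network with
\begin{equation}\label{eq:two}
\|F-F_*\|<2\delta,\qquad\im F>\delta/2\qquad\text{on }Z\times K.
\end{equation}
Let $e$ solve \eqref{eq:bc}. The difference $d=e-e_*$ satisfies
\[
(2iY+\eta z+M[F])d=-(\eta z+M[F-F_*])e_*.
\]
Let $|d|_K^2=\sum|J_qd|^2+\sum|J_q\bar d|^2$, where the sums are those of \eqref{eq:M} restricted to $q\in K$. For $q\notin K$, both $J_qe_*$ and $J_q\bar e_*$ vanish, and $\im F\ge0$ still holds. Pairing with $d$ and taking imaginary parts therefore yields
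\[
2\sum_{|q|<k_l}|Y^{1/2}d_q|^2+\frac\eta2\|d\|^2+\frac\delta2|d|_K^2\le\eta|z|\,\|e_*\|\,\|d\|+2\delta\,|e_*|_K\,|d|_K.
\]
By Young's inequality,
\begin{equation}\label{eq:stab}
\|S^F-S\|^2\le C(\eta+\delta),
\end{equation}
where $C$ is independent of $\eta$, $\delta$ and the network. We choose first $\delta$ and then $\eta$ small.
\end{proof}

\subsection{Characterization of the attainable responses}\label{sec:main}
We can now combine the three steps.

\begin{theorem}\label{thm:main}
Fix the lattice and the design data.
\begin{enumerate}
\item[(i)] For every admissible $\Ss$ and every $\delta>0$, there are $C,\gamma_0>0$ with the following property. For each $\gamma\in(0,\gamma_0)$, some metasurface $D$ of thickness $C\gamma^{1/3}$, consisting of finitely many disjoint balls per period, satisfies $\|\Ss_D-\Ss\|_\infty<\delta$.
\item[(ii)] Let $h_n\to0$ and $h_n^3/\gamma_n\to\infty$. A family is a uniform limit of responses of metasurfaces $D_n\subset\Omega_{h_n}$ with damping $\gamma_n$ if and only if it belongs to the $\|\cdot\|_\infty$-closure of the admissible families.
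\end{enumerate}
\end{theorem}
\begin{proof}
Let $c_l$ be the constants of Lemma \ref{lem:mat}. For $\eta>0$ put $\eta_l=2\kappa^4\eta/(c_lk_l)$. Fix $\eta$ so small that, for every $l$, Lemma \ref{lem:target} applies with parameter $\eta_l$ and accuracy $\delta/3$. Let $W_{l,h}$ be the modulations \eqref{eq:W} of the resulting networks. We choose
\[
h=(\gamma/\eta)^{1/3},\qquad t_l(x')=k_l^2+\frac{c_lk_l^2h^2}{\kappa^2+hW_{l,h}(x')},
\]
and fill $\Omega_h$ with the composite $\ep=\sigma(t(x'),s)$.

At $k=k_l+\gamma\nu$ we have $s=k_l^2+2k_l\eta h^3z+O(h^6)$, where $z=\nu+i/2$. Hence \eqref{eq:pole} gives
\[
k^2h^2\ep=\Big(\frac1{\kappa^2+hW_{l,h}}-\frac{2\eta hz}{c_lk_l}\Big)^{-1}+O(h^2)=\kappa^2+h(W_{l,h}+\eta_lz)+O(h^2).
\]
Thus one composite satisfies the hypothesis of Proposition \ref{prop:eff} in all $L$ windows. For small $\gamma$ its response lies within $2\delta/3$ of $\Ss$. For each such $\gamma$, Lemma \ref{lem:hom} replaces it by finitely many balls, with an additional error less than $\delta/3$. This proves (i).

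In (ii), necessity is Proposition \ref{prop:nec}. For sufficiency, note that for each fixed $C$ we have $C\gamma_n^{1/3}\le h_n$ for all large $n$. We apply (i) and take a diagonal sequence.
\end{proof}

For finitely many illuminations the error can be removed.

\begin{theorem}\label{thm:exact}
Suppose that the sets $\A_l$ are finite. Let $S_l(\alpha)$ be any reciprocal family with $\|S_l(\alpha)\|<1$. There is $C>0$ such that, for every sufficiently small $\gamma$, some metasurface $D$ of thickness $C\gamma^{1/3}$ satisfies
\[
S_D(k_l,\alpha)=S_l(\alpha)\qquad\text{for all }l\text{ and all }\alpha\in\A_l.
\]
\end{theorem}
\begin{proof}
Take $N=0$, and let $\mathcal V$ be the finite-dimensional real space of reciprocal families. The map \eqref{eq:cayley} is a homeomorphism from the strict contractions in $\mathcal V$ onto the open convex set $\{\im M>0\}\subset\mathcal V$. In the latter, choose a full-dimensional simplex whose interior contains the image of the target. Denote its vertices by $M^i$ and its barycentric coordinates by $\lambda=(\lambda_i)$. Let $\Ss^\lambda$ correspond to $\sum\lambda_iM^i$.

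For each $l$ and each vertex, regarded as constant in $z$, choose a network satisfying \eqref{eq:two}, with common $\Xi$, $\delta$ and $\eta_l$. Form their direct sum over $i$, multiplying the map $T$ of the $i$th summand by $\sqrt{\lambda_i}$. A small perturbation of the directions makes the sum generic and preserves \eqref{eq:two} for each summand. The symbol of the sum is the convex combination of the individual symbols. It therefore satisfies \eqref{eq:two} and \eqref{eq:stab} for the target $\Ss^\lambda$, uniformly in $\lambda$.

For any given tolerance, the proof of Theorem \ref{thm:main} now yields, for all small $\gamma$, composites $\ep^\lambda$ of thickness $h=C\gamma^{1/3}$ whose responses are within that tolerance of $\Ss^\lambda$. For fixed $\gamma$, the map $\lambda\mapsto\ep^\lambda$ is continuous in $L^\infty$.

We next replace these composites by a continuous family of sets. Take a fine finite net $(\lambda^j)$ in the simplex, and a continuous partition of unity $(\pi_j)$ with $\pi_j$ supported near $\lambda^j$. Let $(D_{j,n})_n$ be a sequence defining $\ep^{\lambda^j}$. Divide $\Omega_h$ into consecutive horizontal slabs $\Omega^j(\lambda)$ of thickness $\pi_j(\lambda)h$, and put
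\[
D_n(\lambda)=\bigcup_j\big(D_{j,n}\cap\Omega^j(\lambda)\big).
\]
This family is continuous in $L^1$, so $\lambda\mapsto\Ss_{D_n(\lambda)}\in\mathcal V$ is continuous. By locality, whenever $\lambda^{(n)}\to\lambda$, the permittivities of $D_n(\lambda^{(n)})$ $H$-converge to $\sum_j1_{\Omega^j(\lambda)}\ep^{\lambda^j}$. This limit is uniformly close to $\ep^\lambda$ if the net is fine. By the proof of Lemma \ref{lem:hom} and compactness of the simplex, $\Ss_{D_n(\lambda)}$ is then uniformly close to $\Ss^\lambda$ for large $n$.

We choose the total error smaller than the distance from the target to the image of the boundary of the simplex under $\lambda\mapsto\Ss^\lambda$. The two maps have the same Brouwer degree at the target, namely $\pm1$. Hence the target is attained.
\end{proof}

\begin{remark}
For a subwavelength lattice, Theorem \ref{thm:main} applies to every continuous passive Jones matrix $S(\alpha)=S(-\alpha)^T$ on a closed cone of non-grazing directions. Examples are the absorber $S=0$, the magnetic mirror $S=I$, and the propagator $S=e^{i\beta_\alpha d}I$ over an arbitrary distance $d$. For a large lattice and $2\alpha\notin\Lambda^*$, reciprocity does not restrict $S(\alpha)$ alone. The layer can then approximate any unitary transformation of the diffraction orders, and a different one at each $k_l$.
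\end{remark}

\section{Optimal thickness and bandwidth}\label{sec:opt}
\subsection{The critical regime}
Fix a regular pair $(k,\alpha)$ with $0<k<1$ and a propagating order $q$, and write $\beta=\beta_q$. Let $\ba$ be the $s$-polarized unit amplitude supported on $q$, with real polarization vector $\bp\perp q$. We consider
\[
r_D=\la S_D\ba,\ba\ra,\qquad X=\frac{k\beta(1-k^2)h^3}{3\gamma}.
\]

\begin{theorem}\label{thm:disc}
Let $h,\gamma\to0$ with $X\to X_0\in[0,\infty)$. Then $\{r_D:D\subset\Omega_h\}$ converges in the Hausdorff distance to the disc
\begin{equation}\label{eq:disc}
\big\{r\in\C:\ |1+r|^2\le X_0(1-|r|^2)\big\}.
\end{equation}
Consequently, for $h_n,\gamma_n\to0$, the conclusion of Theorem \ref{thm:main}(ii) holds if and only if $h_n^3/\gamma_n\to\infty$.
\end{theorem}
\begin{proof}
Let $P$ solve \eqref{eq:S}, so that $1+r_D=\frac{k^2}{2i}\la P,\Phi\ba\ra$. The field $\Phi\ba$ remains divergence free after truncation to the layer and reflection. Hence $\N\Phi\ba=0$. Also $\|\Phi\ba\|^2\le\frac43\beta h^3$. The Cauchy--Schwarz inequality for the form of $I-\N$ gives
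\[
|1+r_D|^2\le\frac{k^4\beta h^3}{3}\la(I-\N)P,P\ra.
\]
Pair \eqref{eq:S} with $P$ and take real parts. Since $\re s=k^2$ and $|\la P,\Phi\ba\ra|\le4/k^2$, Lemma \ref{lem:G} yields
\[
\la(I-\N)P,P\ra\le(1-k^2+Ch)\|P\|^2+C.
\]
By \eqref{eq:energy}, $\gamma k^3\|P\|^2\le1-|r_D|^2$. Therefore, for every $D$,
\[
|1+r_D|^2\le X(1+Ch)(1-|r_D|^2)+Ch^3.
\]
So all limit points lie in \eqref{eq:disc}.

The point $-1$ is attained by the empty set. Now let $X_0>0$ and $\lambda\in\R$, and put $m(y)=\frac12-\frac{y^2}6$. Laminate vacuum and metal with layers normal to $\bp$, using the vacuum fraction
\[
t(y)=k^2+(1-k^2)k^2h^2\big(m(y)+h\lambda\big),\qquad y=x_3/h.
\]
The resulting tensor has the eigenvalue $(1-s)/(t-s)$ on $\bp$. The field is thus a multiple of $u(y)\bp\,e^{iq\cdot x'}$, where
\[
-u''=\frac{1+O(h^3)}{m+h\zeta}\,u,\qquad u(0)=0,\quad u'(0)=\tfrac12,\qquad\zeta=\lambda-\frac{i\beta}{3X}.
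\]
As $h\to0$, $u$ converges to $u_0=ym(y)$, which satisfies $-u_0''=u_0/m=y$, $u_0(1)=1/3$ and $u_0'(1)=0$. The Wronskian identity gives
\[
\tfrac13u'(1)=\int_0^1(u''u_0-uu_0'')\,dy=h\zeta\int_0^1y^2\,dy+o(h).
\]
Hence $u'(1)/(hu(1))=3\zeta+o(1)$. Matching with $e^{-i\beta x_3}+re^{i\beta x_3}$, we find
\[
\frac{1-r}{1+r}\to\frac1{X_0}+\frac{3i\lambda}{\beta}.
\]
Apart from $-1$, the disc \eqref{eq:disc} is the set $\re\frac{1-r}{1+r}\ge1/X_0$. We have thus reached its boundary, and thinner layers reach its interior. Lemma \ref{lem:hom} replaces these laminates by sets $D$. As the disc is compact, Hausdorff convergence follows.

Finally, the disc never contains $r=1$. The admissible family $S=I$ is therefore not a limit of responses along any subsequence on which $h_n^3/\gamma_n$ is bounded.
\end{proof}

\begin{remark}
The laminate in the proof excites no other order or polarization. Thus an $s$-polarized wave can be completely absorbed in the limit exactly when $X_0\ge1$. In physical units, with plasma frequency $\omega_p$ and angle of incidence $\vartheta$, the minimal thickness is asymptotically
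\[
h_*=c\,\Big(\frac{3\gamma}{\omega^2(\omega_p^2-\omega^2)\cos\vartheta}\Big)^{1/3}.
\]
For $\hbar\omega_p=9$ eV, $\hbar\gamma=0.02$ eV and normally incident light of wavelength $620$ nm, this is about $11$ nm. Strong absorption by shallow lamellar grooves was predicted in \cite{LP}. Theorem \ref{thm:disc} shows that suitably graded grooves are asymptotically optimal among all periodic geometries.
\end{remark}

\subsection{A bound on the bandwidth}
In the construction of Theorem \ref{thm:main}(i), the frequency windows have width of order $h^3$. This order cannot be increased, however small the damping is.

\begin{proposition}\label{prop:band}
Fix $\alpha$ and $\ba$ as above. Let $\mathcal I\subset(0,\infty)$ be a compact interval on which $(k,\alpha)$ is regular and $q$ propagates. For small $h$,
\[
\int_{\mathcal I}|(S_D(k,\alpha)+I)\ba|^2\,dk\le Ch^3,
\]
where $C$ is independent of $D$ and of $\gamma>0$.
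\end{proposition}
\begin{proof}
Take a slightly larger interval $\mathcal I'$, and a closed rectangle above it on which Lemma \ref{lem:G} applies. There $\im G(k)\ge-Ch\im k$ and $\im s=(2\im k+\gamma)\re k$. Hence $\im(s+G_D)\ge c(\im k+\gamma)$ for small $h$. By \eqref{eq:S}, $f=1+r_D$ extends holomorphically to the rectangle as
\[
f(k)=i\la(s+G_D)^{-1}\chi_k,\chi_{\bar k}\ra,\qquad\chi_k=k\sqrt{2/\beta}\,\sin(\beta x_3)\,\bp\,e^{iq\cdot x'}1_D.
\]
We have $\|\chi_k\|\le Ch^{3/2}$ and $\|\chi_k-\chi_{\bar k}\|\le Ch^{3/2}\im k$. Since $\im(s+G_D)^{-1}\le0$, it follows that $\re f\ge-C_1h^3$ throughout the rectangle, and that $|f|\le Ch^3$ at its center.

The function $\re f+C_1h^3$ is thus nonnegative and harmonic. The harmonic measure seen from the center has a density bounded below on $\mathcal I$. Hence $\int_{\mathcal I}\re f\le Ch^3$. For real $k$, passivity gives $|(S_D+I)\ba|^2\le2\re f$, which completes the proof.
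\end{proof}

Rozanov's bound \cite{Roz}, which allows arbitrary non-magnetic materials, is linear in $h$. For a fixed Drude metal the bound is cubic.

\section{Concluding remarks}\label{sec:end}
We have shown that passivity, reciprocity and causality, including the natural linewidth, are the only restrictions on a thin plasmonic metasurface when $h^3\gg\gamma$, and that this condition on the thickness is necessary. The local impedance condition of \cite{ALZ} is replaced by the nonlocal condition \eqref{eq:bc}, whose coefficients are rich enough to approximate every admissible response. Proposition \ref{prop:eff} and Lemma \ref{lem:target} do not use the Drude law, so they apply equally to a weakly modulated isotropic dielectric of high index. There is no conflict with the channel-counting bound of \cite{Mil}, since the effective index of our layer is of order $1/h$.

The results concern the local Drude model. The constant in Theorem \ref{thm:main} depends on the target and the accuracy, and we have not estimated it. Nor have we bounded the radii of the balls from below, which would be needed to assess fabrication limits and the spatial dispersion of real metals. Grazing orders are excluded throughout. Finally, Theorem \ref{thm:disc} restricts only $s$-polarized waves. We have not determined which operations on obliquely incident $p$-polarized waves remain possible in the range $\gamma\ll h\ll\gamma^{1/3}$.

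\end{document}
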